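\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\mc}{\mathcal}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\begin{document}
\title{Bounded torsion-free $\Gt$-forms and the Dirichlet energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the existence problem for torsion-free $\Gt$-forms in the class of
measurable forms whose metric is uniformly equivalent to a smooth one. A closed
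oriented $7$-manifold carries such a form if and only if $b_3>0$. The cohomology
classes of the form and of its Hodge dual can be prescribed freely, provided
their cup product is positive. In this class, therefore, the Dirichlet energy
has a zero precisely when $b_3>0$, and Hitchin's functional has critical points
of every volume in every non-zero cohomology class. We also prove the
corresponding existence theorem for $\Spin(7)$.
\end{abstract}

\maketitle

\section{Introduction}

Yau's theorem \cite{ya78} reduces the existence of a Ricci-flat K\"ahler metric
to a condition on cohomology. No such criterion is known for the exceptional
holonomy groups. Let $M$ be a closed, connected, oriented $7$-manifold. A
{\em positive} $3$-form $\Omega$ on $M$ takes values in the open orbit
$\GL(7)_+/\Gt$. It determines a metric $g_\Omega$ and a $4$-form
$\Theta(\Omega)=\star_\Omega\Omega$ with
$\Omega\wedge\Theta(\Omega)=7\vol_\Omega$. One calls $\Omega$
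{\em torsion-free} if
\begin{equation}\label{TF}\tag{TF}
d\Omega=0,\qquad d\Theta(\Omega)=0.
\end{equation}
A smooth solution is parallel, so that $g_\Omega$ has holonomy in $\Gt$
\cite{fegr82}. Compact examples with full holonomy have been obtained by gluing
\cite{jo00,ko03,chnp15}.

\medskip

Two variational approaches to a general existence theorem have been proposed.
Hitchin \cite{hi01} observed that the solutions of \eqref{TF} are the critical
points of $\mc H(\Omega)=\int_M\vol_\Omega$ on a cohomology class. Wei\ss{} and
Witt \cite{wewi10,wewi12} obtained them as the absolute minimisers of the
{\em Dirichlet energy}
\[
\mc D(\Omega)=\frac12\int_M\big(|d\Omega|^2_\Omega+|d\Theta(\Omega)|_\Omega^2\big)\vol_\Omega ,
\]
and studied its gradient flow with a view to a $\Gt$-version of Yau's theorem.

Neither \eqref{TF} nor these functionals require $\Omega$ to be continuous. Fix
a smooth metric $g$. A {\em bounded $\Gt$-form} is a measurable positive $3$-form
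$\Omega$ such that, for some constant $A$,
\begin{equation}\label{bound}
A^{-1}g\le g_\Omega\le Ag\quad\text{almost everywhere.}
\end{equation}
Then $\Omega$ and $\Theta(\Omega)$ lie in $L^\infty$, and we call $\Omega$
torsion-free if \eqref{TF} holds in the sense of distributions. In that case both
forms have de Rham classes, and their cup product evaluates to
$7\mc H(\Omega)>0$. Our main result is that there is no other restriction.

\begin{thm}[Existence]\label{main}
Let $a\in H^3(M;\R)$ and $b\in H^4(M;\R)$. There is a bounded torsion-free
$\Gt$-form $\Omega$ with $[\Omega]=a$ and $[\Theta(\Omega)]=b$ if and only if
$\langle a\cup b,[M]\rangle>0$. It can be chosen smooth and flat on an open set
of full measure. In particular, $M$ carries a bounded torsion-free $\Gt$-form if
and only if $b_3(M)>0$.
\end{thm}

By contrast, a manifold with a smooth solution is spin, has virtually abelian
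fundamental group, and is flat unless its real class $p_1$ is non-zero
\cite{jo00}. None of these obstructions survives. Behind Theorem~\ref{main} lies
the fact that, in a weak limit, the non-linear relation between $\Omega$ and
$\Theta(\Omega)$ leaves only one inequality.

\begin{thm}[Density]\label{dense}
Let $\phi\in\Omega^3(M)$ and $\psi\in\Omega^4(M)$ be smooth closed forms with
$\phi\wedge\psi>0$ everywhere. There is a constant $A$ such that for every
$\ep>0$ there is a bounded torsion-free $\Gt$-form $\Omega$ which satisfies
\eqref{bound}, is smooth and flat on an open set of full measure, and has
\[
\Omega=\phi+d\alpha,\qquad\Theta(\Omega)=\psi+d\beta
\]
for continuous forms $\alpha,\beta$ with $|\alpha|,|\beta|<\ep$.
\end{thm}

Note that $\phi$ is not assumed to be positive. We extend $\mc D$ to bounded
$\Gt$-forms, with value $+\infty$ unless $d\Omega$ and $d\Theta(\Omega)$ are in
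$L^2$.

\begin{cor}\label{energy}
{\rm(i)} If $b_3(M)>0$, then $\mc D$ vanishes at some bounded $\Gt$-form. If
$b_3(M)=0$, then for each $A$ it has a positive lower bound on the forms
satisfying \eqref{bound}.

{\rm(ii)} For every $a\neq0$ in $H^3(M;\R)$, every positive number is a critical
value of $\mc H$ on the closed bounded $\Gt$-forms in $a$.

{\rm(iii)} Let $M$ be spin. Then $b_3(M)>0$ if and only if there are {\em smooth}
positive forms $\Omega_j$, satisfying \eqref{bound} with a fixed $A$, for which
$d\Omega_j$ and $d\Theta(\Omega_j)$ tend to zero in $W^{-1,2}$.
\end{cor}

The method also covers the other exceptional holonomy group. A $4$-form $\Phi$ on
an oriented $8$-manifold is a {\em $\Spin(7)$-form} if it takes values in the
$\GL(8)_+$-orbit of $e^0\wedge\Omega+\Theta(\Omega)$, where $\Omega$ is a positive
form on $\R^7$. It is torsion-free if $d\Phi=0$ (cf.\ \cite{jo00}), and we define
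boundedness as in \eqref{bound}.

\begin{thm}\label{spin}
Let $X$ be a closed, connected, oriented $8$-manifold. A class $a\in H^4(X;\R)$
contains a bounded torsion-free $\Spin(7)$-form if and only if
$\langle a\cup a,[X]\rangle>0$.
\end{thm}

These theorems concern weak solutions. They produce no new smooth metrics of
exceptional holonomy, and they leave the smooth existence problem open. They do
show that a solution of that problem has to involve more than the bounds
\eqref{bound} and the weak form of \eqref{TF}. Boundedness cannot be improved to
H\"older continuity in Theorem~\ref{main}, see Proposition~\ref{holder}.

\medskip

Earlier flexibility results in $\Gt$-geometry involve a single closedness
condition. Crowley and Nordstr\"om \cite{crno15} proved an $h$-principle for
$d\Theta(\Omega)=0$, and Mayther \cite{ma23} treated other closed stable forms by
convex integration. The full system \eqref{TF} is elliptic modulo
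diffeomorphisms. The closest relatives of our theorems are thus the irregular
Lipschitz solutions of elliptic systems found by M\"uller and \v Sver\'ak
\cite{musv03} and by Sz\'ekelyhidi \cite{sz04}. There the system is designed to
accommodate a finite configuration of Tartar's type \cite{ta93}. Our system is
given in advance, and geometric equations can resist such constructions, cf.\
\cite{ddkt21,hmt23}.

We use the language of laminates and the iteration of \cite{gr86,musv03}. The new
part is the algebraic Theorem~\ref{hullthm}, which replaces the finite
configuration. It rests on the observation that the pair
$(\Omega,\Theta(\Omega))$ can tend to infinity, with fixed volume form, in the
direction of any decomposable $3$- or $4$-form. Thin tubes filled with such pairs
remove a large decomposable part from a given pair $(\phi,\psi)$ and leave a
smaller remainder. This keeps the iteration bounded. The device is related to the
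staircase laminates of \cite{cfm05} and the Mikado flows of \cite{dasz17}.

\medskip

{\em Conventions.} (i) We write $\Lambda^k=\Lambda^k\R^{7*}$, with orthonormal
basis $e^{i_1\dots i_k}$ and Euclidean Hodge operator $\star$. A form is
{\em decomposable} if it is a product of $1$-forms, and {\em divisible} if it
equals $\xi\wedge\gamma$ for a $1$-form $\xi\ne0$, which we then call a
{\em factor}. The zero form has both properties.

(ii) We put $V=\Lambda^3\oplus\Lambda^4$ and define $q:V\to\R$ by
$\phi\wedge\psi=q(\phi,\psi)\,e^{1\dots7}$. Further,
\begin{gather*}
\Sigma=\{q=1\},\qquad K=\{(\Omega,\Theta(\Omega))\,|\,\Omega\text{ positive}\},\\
B(R_1,R_2)=\{(\phi,\psi)\,|\,|\phi|<R_1,\ |\psi|<R_2\}.
\end{gather*}
The submanifold $K$ is a $\GL(7)_+$-orbit. The tensor
$g_\Omega\otimes\vol_\Omega$ is a cubic polynomial in $\Omega$, so the metrics
$g_\Omega$ are uniformly equivalent on any bounded subset of $K$ on which $q$ has
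a positive lower bound. We also recall from \cite{hi01} that the derivative of
$\Omega\mapsto\vol_\Omega$ is
\begin{equation}\label{dvol}
\dot\Omega\mapsto\tfrac13\,\dot\Omega\wedge\Theta(\Omega).
\end{equation}

\section{Laminates}

\subsection{Wave segments}
For a $1$-form $\xi\neq0$ let
$V_\xi=(\xi\wedge\Lambda^2)\oplus(\xi\wedge\Lambda^3)$. These are the jumps which
a pair of closed forms can have across $\ker\xi$. A {\em wave segment} is a
segment in $V$ parallel to some $V_\xi$. Since $q$ vanishes on $V_\xi$, it is
affine on every line parallel to $V_\xi$.

A {\em laminate} is a finite rooted binary tree whose vertices are labelled by
points of $V$, such that each vertex other than a leaf is a specified convex
combination of its two successors, and these span a wave segment. The root is
then a convex combination of the leaves, whose coefficients we call
{\em weights}. For $S\subset V$ let $\hull S$ be the set of roots of laminates with
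leaves in $S$. All segments of such a laminate lie in $\hull S$, and
$\hull\hull S=\hull S$. As laminates can be translated, the hull of an open set is
open. We use the same words in other spaces of forms, a wave segment being one
with divisible direction.

The goal of this section and the next is the following statement.

\begin{thm}\label{hullthm}
Every bounded subset of $\Sigma$ is contained in a bounded, open,
$\SO(7)$-invariant set $\mc U\subset\{q>2^{-7}\}$ with the following property.
Each point of $\mc U$ is the root of a laminate whose segments lie in $\mc U$ and
whose leaves in $K$ have total weight greater than $1/2$.
\end{thm}

\subsection{Decomposable forms}

\begin{lem}\label{span}
There is a constant $C_0\geq1$ with the following property. Let
$Y\subset\Lambda^1$ be a non-zero subspace, $k\in\{3,4\}$, and $\ell$ a linear
functional on $Y\wedge\Lambda^{k-1}$. Then every $\gamma\in\ker\ell$ is a sum of
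$35$ decomposable forms in $\ker\ell$, each with a factor in $Y$ and of norm at
most $C_0|\gamma|$.
\end{lem}
\begin{proof}
Up to rotation there are finitely many $Y$, so we fix one. For $\ell=0$ use an
orthonormal basis of monomials. Otherwise let $|\ell|=1$ and consider the non-zero
multilinear polynomial $p=\ell(\xi_1\wedge\dots\wedge\xi_k)$ on
$Y\times(\Lambda^1)^{k-1}$.

Suppose that the polynomial $p'$ of another functional $\ell'$ vanishes on
$\{p=0\}$. At a point where $p\ne0$, fix all variables but one. Then $p'$ is a
linear form vanishing on the kernel of the linear form $p$. Hence $p'/p$ is
locally constant, and $\ell'$ is a multiple of $\ell$. It follows that $\ker\ell$
has a basis of decomposable forms with a factor in $Y$.

Being a non-zero harmonic polynomial, $p$ takes both signs near each of its
zeros. The kernel of every functional close to $\ell$ therefore has a basis of the
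same kind close to the given one. The bound follows by compactness of the unit
sphere.
\end{proof}

\begin{lem}\label{decomp}
Every $3$-form is the root of a laminate in $\Lambda^3$ with decomposable leaves.
\end{lem}
\begin{proof}
Let $S$ be the hull of the decomposable forms. For fixed $\rho$ and $\xi$ the set
of $\omega\in\Lambda^2$ with $\rho+\xi\wedge\omega\in S$ is convex. If it contains
some lines through $0$, it thus contains their span. We use this four times.

First, $S$ contains all divisible forms.

Second, let $\mu\ne0$ be decomposable, and let $Y$ be the span of its factors.
Then $\mu+\xi\wedge\omega\in S$ for $\omega\in Y\wedge\Lambda^1$, because
$\mu+t\,\xi\wedge\eta\wedge\zeta$ is divisible for $\eta\in Y$.

Third, $S$ contains every sum of two decomposable forms. If the sum is not
divisible, then in a suitable basis it is
\[
e^{123}+e^{456}=\theta\wedge\alpha+\xi\wedge(e^{12}-e^{45}),
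\]
where $\alpha=e^{12}+e^{45}$, $2\theta=e^3+e^6$ and $2\xi=e^3-e^6$. Now
\[
e^{12}-e^{45}=(e^1+e^4)\wedge(e^2-e^5)+e^{15}+e^{24},
\]
and each summand $\eta\wedge\zeta$ on the right satisfies
$\alpha\wedge\eta\wedge\zeta=0$. So $\alpha=\eta\wedge\eta'+\zeta\wedge\zeta'$ for
some $\eta',\zeta'$, and the second step gives
\[
\theta\wedge\alpha+t\,\xi\wedge\eta\wedge\zeta
=\theta\wedge\zeta\wedge\zeta'-\eta\wedge(\theta\wedge\eta'+t\,\xi\wedge\zeta)\in S
\]
for all $t$, as required.

Finally, we show by induction on $n$ that $\mu_1+\dots+\mu_n+\xi\wedge\omega\in S$
for decomposable $\mu_i$ and all $\xi\neq0$, $\omega$. The case $n=1$ follows from
the third step. In general we may assume, after changing $\omega$, that the $\mu_i$
are non-zero and that their factors span a space $Y$ not containing $\xi$. If
$\dim Y\le4$, then $\sum\mu_i$ is decomposable. Otherwise
$\Lambda^2=(Y+\R\xi)\wedge\Lambda^1$, and it suffices to treat
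$\omega=t\,\eta\wedge\zeta$ with $\eta$ a factor of some $\mu_i$. Then
$\mu_i+\xi\wedge\omega$ is divisible by $\eta$, and the induction hypothesis
applies.
\end{proof}

\subsection{Degenerating positive forms}
Let $N$ be either $(\mu,0)$ or $(0,\nu)$, with $\mu$ or $\nu$ a decomposable form
of unit length. Let $Y$ be the span of its factors and $P\subset\R^7$ the
annihilator of $Y$. Then $N\in V_\xi$ for all non-zero $\xi\in Y$, and these spaces
$V_\xi$ span
\[
V_Y=\{Z\in V\,|\,Z|_P=0\}.
\]
A {\em direction} consists of such an $N$ together with an affine space $W$
parallel to $V_Y$, as follows. If $N=(0,\nu)$, so that $\dim P=3$, then $W=V_Y$. If
$N=(\mu,0)$, so that $\dim P=4$, then $W=\{Z\,|\,Z|_P=(\chi,0)\}$ for some unit
$3$-form $\chi$ on $P$. In both cases
\begin{equation}\label{decouple}
q(Z+\lambda N)=q(Z)\quad\text{for }Z\in W,\ \lambda\in\R.
\end{equation}
The group $\SO(7)$ acts transitively on the directions of either type.

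\begin{lem}\label{rays}
For each direction $(N,W)$ there is a smooth curve $k(L)$, $L\ge1$, in
$K\cap\Sigma\cap W$ with
\[
k(L)=LN+O(L^{3/4}),\qquad Lk'(L)=LN+O(L^{3/4}),\qquad T_{k(L)}K+V_Y=V.
\]
\end{lem}
\begin{proof}
It suffices to treat one direction of each type. On $\C^3\oplus\R$, with the
standard K\"ahler form $\omega$ and complex volume form $\Psi$, consider
\[
\Omega_0=\omega\wedge dt+\operatorname{Re}\Psi,\qquad
\Theta_0=\tfrac12\omega^2+\operatorname{Im}\Psi\wedge dt .
\]
Expressing $(\Omega_0,\Theta_0)$ in a basis $v_1,\dots,v_7$ on which
$\Omega_0\wedge\Theta_0$ takes the value $1$ gives a point $k(1)\in K\cap\Sigma$.

For $N=(0,e^{4567})$ let $v_1,v_2,v_3$ span $i\R^3$, on which $\Omega_0$ vanishes.
Complete them to a basis with $\Theta_0(v_4,\dots,v_7)=1$, and normalise by
rescaling $v_1$. Define $k(L)$ by multiplying $e^1,e^2,e^3$ by $L^{-1/3}$ and
$e^4,\dots,e^7$ by $L^{1/4}$. This substitution has determinant $1$. It multiplies
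$N$ by $L$ and every other monomial by a power of $L$ with exponent at most $3/4$.
Moving $v_1$ towards the cross product $v_2\times v_3$ changes
$\Omega_0(v_1,v_2,v_3)$ to first order, so $T_{k(1)}K+V_Y=V$.

For $N=(e^{123},0)$ let $v_1,v_2,v_3$ span $\R^3$ and $v_4,v_5,v_6$ span
$e^{2\pi i/3}\R^3$, with $\Omega_0=1$ on both triples. Let $v_7$ be the appropriate
multiple of $\partial_t$. The contraction of $\Theta_0$ with either triple is zero.
Hence $k(1)|_P=(e^{456},0)$, and $N$ is the only monomial of $k(1)$ which contains
all of $e^1,e^2,e^3$. Define $k(L)$ by multiplying $e^1,e^2,e^3$ by $L^{1/3}$ and
$e^7$ by $L^{-1}$. This fixes the restriction to $P$, and the other exponents are
at most $2/3$. The infinitesimal action of $\GL(P)$ on $(e^{456},0)$ yields all of
$\Lambda^3P^*$. Since $\Theta_0(\,\cdot\,,v_5,v_6,v_7)\neq0$, we can also vary the
component in $\Lambda^4P^*$ by moving $v_4$. So again $T_{k(1)}K+V_Y=V$.

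In both cases the substitution preserves $K$ and $V_Y$, which gives the last
assertion for all $L$.
\end{proof}

We call the $\SO(7)$-images of these two curves {\em rays}.

\section{The hull of the positive forms}

\subsection{Absorption}
For $R,T\ge1$ let $G(R,T)\subset\Sigma$ be the hull of the union of
$B(R,R)\cap\Sigma$ and the points $k(L)$, $R\le L\le TR$, of all rays.

\begin{dfn}
A set $S_R\subset V$ depending on the parameter $R$ is {\em absorbed} if there is a
$T$ such that $S_R\cap\Sigma\subset G(R,T)$ for all sufficiently large $R$.
\end{dfn}

Clearly $B(R,R)$ is absorbed, and so is a finite union of absorbed sets. We shall
prove that the closure of $B(2R,2R)$ is absorbed.

\begin{lem}\label{tower}
Let $r_1,r_2,r>0$ and $0<\eta\le1/2$. If $B=B(r_1R,r_2R)$ is absorbed, then so is
the set of all points $C+\lambda N$, where $(N,W)$ is a direction,
$C\in W\cap(1-\eta)\overline B$ and $0\le\lambda\le rR$.
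\end{lem}
\begin{proof}
Let $\|\cdot\|$ be the norm with unit ball $B$. Put $L=\max\{1,r\}e^{1400C_0/\eta}R$
and $C'=k(L)-LN$, where $k$ is a ray with direction $(N,W)$. For large $R$ we have
$\|C'\|\le1-\eta$ and $\eta r_iR\ge4$. Let $C+\lambda N\in\Sigma$. By
\eqref{decouple}, both $C$ and $C'$ lie in $W\cap\Sigma$.

We first join $C$ to $C'$ inside $W\cap\Sigma$. Write pairs as
$(u,v)=(\phi,\star\psi)$, so that $q=\langle u,v\rangle$, and let $C=(u,v)$,
$C'=(u',v')$. The $3$-forms $w$ for which $w$ and $\star w$ vanish on $P$ form a
space of dimension at least $30$. Choose such a $w$ of unit length and orthogonal to
$u,v,u',v'$. The path with vertices
\[
(u,v),\quad(u+w,v),\quad(u+w,w),\quad(u'+w,w),\quad(u'+w,v'),\quad(u',v')
\]
lies in $W\cap\Sigma\cap(1-3\eta/4)\overline B$. Along each of its five edges only
one component changes. The increment vanishes on $P$ and has zero wedge product
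with the other component. Decompose it by Lemma~\ref{span}, divide each of the $35$
terms by a large integer $n$, and run through them $n$ times. Omitting zero steps,
we obtain a polygon $C=C_1,C_2,\dots,C_m=C'$ in
$W\cap\Sigma\cap(1-\eta/2)\overline B$ with
\[
D_i:=C_{i+1}-C_i\in V_{\xi_i},\qquad\xi_i\in Y,\qquad\sum\|D_i\|\le350\,C_0 .
\]

Now put $\lambda_m=L$ and $\lambda_i=\lambda_{i+1}/(1+4\|D_i\|/\eta)$, so that
$\lambda_1\ge rR$. Let
\[
Z_i=C_i+\lambda_iN,\qquad X_i=C_i-\frac{\eta}{4}\frac{D_i}{\|D_i\|}.
\]
Then $X_i\in B\cap\Sigma$, because $q=1$ on the line through $C_i$ and $C_{i+1}$.
Moreover,
\[
Z_{i+1}-Z_i=\frac{4\|D_i\|}{\eta}\,(Z_i-X_i)\in V_{\xi_i}.
\]
So $Z_i$ lies on the wave segment from $X_i$ to $Z_{i+1}$, and $Z_m=k(L)$. Finally,
$C+\lambda N$ lies on the wave segment from $C$ to $Z_1$. It therefore belongs to
the hull of $(B\cap\Sigma)\cup\{k(L)\}$.
\end{proof}

\begin{lem}\label{psi}
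For every $r>0$ the set $B(R/2,rR)$ is absorbed.
\end{lem}
\begin{proof}
Let $(\phi,\psi)\in\Sigma$ with $|\phi|\ge1$ and $|\psi|\ge2$. The orthogonal
projection $\psi'$ of $\psi$ to the kernel of $\phi\wedge\,\cdot\,$ satisfies
$|\psi-\psi'|=1/|\phi|$, whence $|\psi'|\ge|\psi|/2$. Apply Lemma~\ref{span} to
$\psi'$ and use $\langle\psi,\psi'\rangle=|\psi'|^2$. We find a unit decomposable
$\nu$ with $\phi\wedge\nu=0$ and $\lambda:=\langle\psi,\nu\rangle\ge|\psi|/(70C_0)$.
Thus
\[
(\phi,\psi)=(\phi,\psi-\lambda\nu)+\lambda(0,\nu),\qquad
|\psi-\lambda\nu|\le(1-c)|\psi|,
\]
for a universal $c\in(0,1/2]$. The first summand lies in the space $W$ of the
direction $(0,\nu)$.

Suppose that $B(r_1R,r_2R)$ is absorbed, and let $0<\eta\le c^2$. We claim that
$B((1-\eta)r_1R,(1+c)r_2R)$ is absorbed. Its points with $|\psi|<2$ lie in the
former set for large $R$. Its points in $\Sigma$ with $|\psi|\ge2$ and $|\phi|\ge1$
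are covered by the above and Lemma~\ref{tower}. If $|\phi|<1$, choose a unit
decomposable $\gamma$ with $\gamma\wedge\psi=0$. Then $(\phi,\psi)$ is the midpoint
of the wave segment with ends $(\phi\pm2\gamma,\psi)$, which have been treated.

Now start with $r_1=r_2=1$ and apply the claim $n$ times, where $(1+c)^n\ge r$ and
$\eta$ is so small that $(1-\eta)^n\ge1/2$.
\end{proof}

Removing a decomposable $3$-form is harder, as membership of $W$ then imposes five
conditions. We begin near a special family of forms.

\begin{lem}\label{leaf}
Let $\lambda\ge0$ and
$\phi_*=\lambda e^{123}\pm\frac1{10}e^1\wedge(e^{45}+e^{67})$ in some orthonormal
basis. There is an $\ep>0$ such that, for every $r>0$, the set
$\{|\phi/R-\phi_*|<\ep,\ |\psi|\le rR\}$ is absorbed.
\end{lem}
\begin{proof}
For $m\in\operatorname{span}(e^4,\dots,e^7)$ and $s\in\R$ define
\[
j_{m,s}:\R^4\to\R^7,\qquad x=(x_4,\dots,x_7)\mapsto(m(x),sx_4,0,x_4,\dots,x_7).
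\]
Its image is the plane $P$ belonging to the positive unit multiple $\mu_{m,s}$ of
$(e^1-m)\wedge(e^2-se^4)\wedge e^3$. Fix $s_0\in(0,1/4]$ such that
$|\phi_*-\lambda\mu_{m,s}|<1/5$ for $|m|,|s|\le s_0$. In this range
$|j_{m,s}^*\psi|\le2|\psi|$. Let $\chi_{m,s}$ be the positive multiple of $e^{456}$
which has unit length in the metric induced by $j_{m,s}$.

The map $m\mapsto j_{m,s}^*\phi_*=\pm\frac1{10}m\wedge(e^{45}+e^{67})$ is a linear
isomorphism onto $\Lambda^3\R^{4*}$. After division by $R$, the equation
\[
j_{m,s}^*\phi=\chi_{m,s}
\]
is a $C^1$-small perturbation of $j_{m,s}^*\phi_*=0$. For $\ep\le1/20$ small and $R$
large it thus has a continuous solution $m(s)$ on $[-s_0,s_0]$ with $|m(s)|\le s_0$.

Next, $\phi_*\wedge e^{2567}=0$ and $\phi_*\wedge e^{2367}\neq0$. For small $\ep$
there is therefore a $\tau\in[-1,1]$ such that
$\nu=e^2\wedge(e^5+\tau e^3)\wedge e^{67}$ satisfies $\phi\wedge\nu=0$. This fixes
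$\ep$, independently of $r$. If $(\phi,\psi)\in\Sigma$, it is the midpoint of the
wave segment in $\Sigma$ with ends $(\phi,\psi_\pm)$, where
$\psi_\pm=\psi\pm(3rR/s_0)\nu$.

Since $j_{m,s}^*\nu=s\,e^{4567}$, each of the forms $j_{m(s),s}^*\psi_\pm$ has
opposite signs at $s=-s_0$ and $s=s_0$. At a zero put $N=(\mu_{m(s),s},0)$. Then
$(\phi,\psi_\pm)$ lies in the space $W$ of a direction $(N,W)$, and so does
$C=(\phi,\psi_\pm)-\lambda RN$. The first component of $C$ has norm at most $R/4$,
and the second has norm at most $r'R$ with $r'=r+6r/s_0$. We conclude by
Lemma~\ref{tower} with $\eta=1/2$ and $B=B(R/2,2r'R)$, which is absorbed by
Lemma~\ref{psi}.
\end{proof}

\begin{prp}\label{double}
The closure of $B(2R,2R)$ is absorbed.
\end{prp}
\begin{proof}
By Lemma~\ref{psi} and compactness, it suffices to find for each $\phi_0$ with
$1/2\le|\phi_0|\le2$ a neighbourhood $O$ such that
$\{\phi/R\in O,\ |\psi|\le2R\}$ is absorbed.

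By Lemma~\ref{decomp} and one further splitting of each leaf, $\phi_0$ is the root
of a laminate in $\Lambda^3$ whose leaves are forms $\phi_*$ as in
Lemma~\ref{leaf}. Let $\ep$ be the least of the corresponding constants. For each
vertex $\phi_j$ other than a leaf, let $\xi_j$ be a factor of the direction of its
segment.

We first arrange that $\xi_j\wedge\phi_j\ne0$ for all $j$. Choose $\xi$ not
proportional to any $\xi_j$ and with $\xi\wedge\phi_0\neq0$. Put
$\delta=\xi\wedge\omega$, where $\omega$ is non-degenerate on $\ker\xi$. Then
$\xi_j\wedge\delta\neq0$. Scaling $\omega$ down, we obtain $|\delta|<\ep/2$ and
$\xi_j\wedge(\phi_j\pm\delta)\neq0$ for all $j$. Split $\phi_0$ into
$\phi_0\pm\delta$, and attach to these the translates of our laminate by
$\pm\delta$. The new laminate has the required property.

Translate it by $\phi/R-\phi_0$ and multiply it by $R$. If $O$ is small, this gives
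a laminate with root $\phi$ whose leaves are within $\ep R$ of the forms
$R\phi_*$. At a vertex $\tilde\phi$ the successors are
$\tilde\phi+t_\pm\,\tilde\xi\wedge\alpha$, with $|\tilde\xi|=1$ and
$|t_\pm|\le1$, and the ratio
$|\tilde\xi\wedge\alpha|/|\tilde\xi\wedge\tilde\phi|$ is bounded independently of
$\phi$ and $R$.

We lift this laminate to $\Sigma$, starting from the given point $(\phi,\psi)$.
Suppose that $(\tilde\phi,\tilde\psi)\in\Sigma$ has been defined. Choose
$\beta\in\Lambda^3$ with
\[
\tilde\phi\wedge\tilde\xi\wedge\beta=-\tilde\xi\wedge\alpha\wedge\tilde\psi,\qquad
|\beta|\le\frac{|\tilde\xi\wedge\alpha|}{|\tilde\xi\wedge\tilde\phi|}\,|\tilde\psi|,
\]
and take the successors
$(\tilde\phi,\tilde\psi)+t_\pm(\tilde\xi\wedge\alpha,\tilde\xi\wedge\beta)\in\Sigma$.
At the leaves the second component has norm at most $rR$, with $r$ independent of
$\phi$, $\psi$ and $R$. Now apply Lemma~\ref{leaf}.
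\end{proof}

\subsection{Proof of Theorem~\ref{hullthm}}
Fix $T$ as provided by Proposition~\ref{double}, and let $R$ be large. The
dilations $\sigma_t(\phi,\psi)=(t^3\phi,t^4\psi)$, $t>0$, preserve $K$ and each
$V_\xi$, and multiply $q$ by $t^7$. Hence
\[
\mc C=\bigcup_{1/2<t<2}\sigma_t\big(B(R,R)\cap\Sigma\big)
\]
is bounded and open in $V$. It contains the given subset of $\Sigma$ for large $R$.
Call $k\in K$ {\em supported} if there are $\xi_1,\dots,\xi_m$ and
$D_i\in V_{\xi_i}$ with
\begin{equation}\label{supp}
k-D_i\in\mc C,\qquad\sum D_i\in T_kK,\qquad T_kK+\sum V_{\xi_i}=V.
\end{equation}
This is an open condition in $K$. Indeed, the third property is open, and it allows
us to restore the second at nearby points by a small change of the $D_i$.

\begin{lem}\label{raysupp}
For large $R$, the points $\sigma_tk(L)$ with $1/2<t<2$ and $R\le L\le TR$ are
supported, for every ray $k$.
\end{lem}
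\begin{proof}
Write $k(L)=(\phi,\psi)$ and $Lk'(L)-LN=(\dot\phi,\dot\psi)$. This vector lies in
$V_Y$, since the ray lies in $W$. The volume form is constant along the ray, so
\eqref{dvol} and \eqref{decouple} give $\dot\phi\wedge\psi=\phi\wedge\dot\psi=0$.
Applying Lemma~\ref{span} to both components, we write
\[
(\dot\phi,\dot\psi)=\sum_{i=1}^mG_i,\qquad
G_i\in V_{\xi_i}\cap\ker D_{k(L)}q,\quad\xi_i\in Y,\quad G_i=O(R^{3/4}).
\]
By adding zero terms we may assume that the $\xi_i$ span $Y$ and $m=74$. Put
$D_i=LN+mG_i\in V_{\xi_i}\cap\ker D_{k(L)}q$. Then $\sum D_i=mLk'(L)$ is tangent to
$K$. Moreover $k(L)-D_i$ lies in $\Sigma$ and is $O(R^{3/4})$, so it lies in
$B(R,R)\cap\Sigma$. The third property holds by Lemma~\ref{rays}. It remains to apply
$\sigma_t$.
\end{proof}

We now fix $R$, and a number $R_*>R$ exceeding the norm of all the points in
Lemma~\ref{raysupp}. Let $K'$ be the set of supported points with $|k|<R_*$ and
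$q(k)>2^{-7}$. It is open in $K$. Define
\[
\mc U=\hull(\mc C\cup K').
\]
This set is bounded and $\SO(7)$-invariant. As $q$ is affine on wave segments,
$q>2^{-7}$ on $\mc U$.

\begin{lem}
The set $\mc U$ is open.
\end{lem}
\begin{proof}
Let $k\in K'$, with data as in \eqref{supp}. The map
\[
F:K\times\prod V_{\xi_i}\to V,\qquad F(\tilde k,E_1,\dots,E_m)=\tilde k-\sum E_i,
\]
is a submersion at $(k,0)$. Choose a curve $k_\ep=k+\ep\sum D_i+O(\ep^2)$ in $K$.
Then $F(k_\ep,\ep D_1,\dots,\ep D_m)=k+O(\ep^2)$. For small $\ep>0$, every $Z$ with
$|Z-k|<\ep^2$ is therefore of the form $\tilde k-\sum E_i$, with $\tilde k\in K'$
and $E_i=\ep D_i+O(\ep^2)$ in $V_{\xi_i}$. Put $Z_j=Z+E_1+\dots+E_j$. Then $Z_{j-1}$
lies on the wave segment from $Z_j$ to
\[
Z_{j-1}-E_j/\ep=k-D_j+O(\ep)\in\mc C.
\]
Since $Z_m=\tilde k$, it follows that $Z=Z_0\in\mc U$.

Thus $\mc C\cup K'$ lies in the interior of $\mc U$. So $\mc U$ is the hull of its
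interior, and hence open.
\end{proof}

It remains to estimate the weights. Let $(\phi,\psi)\in B(R,R)\cap\Sigma$, and
choose a decomposable $\gamma\neq0$ with $\gamma\wedge\psi=0$. Extend the segment
$(\phi+s\gamma,\psi)$ in both senses until its first component has norm $2R$. By
Proposition~\ref{double}, each end is the root of a laminate whose leaves lie in
$B(R,R)\cap\Sigma$ or are points $k(L)$ with $R\le L\le TR$. If the latter have
total weight $\theta$, then $2R\le R+\theta R_*$.

Applying $\sigma_t$, we see that each point of $\mc C$ is the root of a laminate with
leaves in $\mc C\cup K'$, where those in $K'$ have weight at least $R/R_*$. Given a
point of $\mc U$, take a laminate with this root and with leaves in $\mc C\cup K'$.
Attach the laminates just found to its leaves outside $K'$, and repeat. After $n$
rounds the leaves outside $K'$ have weight at most $(1-R/R_*)^n$. This proves
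Theorem~\ref{hullthm}.\qed

\section{Bounded torsion-free forms}

\subsection{The iteration}
The next lemma is the standard way of realising a laminate, cf.\ \cite{musv03}
and, for differential forms, \cite{bds15}. We apply $d$ to pairs componentwise.

\begin{lem}\label{realise}
Let $Z$ be the root of a laminate whose segments lie in an open set $\mc U$, with
leaves $Z_i$ and weights $p_i$. Let $O\subset\R^n$ be bounded and open, and let
$\ep>0$. There is a smooth $\gamma$, compactly supported in $O$, such that
$Z+d\gamma$ takes values in $\mc U$ and equals $Z_i$ on disjoint open sets of measure
at least $(p_i-\ep)|O|$.
\end{lem}
\begin{proof}
By induction it suffices to treat $Z=(1-t)Z_0+tZ_1$, where $0<t<1$ and
$Z_1-Z_0=\xi\wedge\gamma_0$. Choose a smooth $1$-periodic $f$ with $-t\le f'\le1-t$,
such that $f'$ takes these two extreme values on intervals of length almost $1-t$
and $t$. Let $\chi:O\to[0,1]$ be a cut-off function equal to $1$ on most of $O$. For
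$\gamma=h\,\chi f(\xi(x)/h)\gamma_0$ we have
\[
Z+d\gamma=Z+\chi f'(\xi(x)/h)(Z_1-Z_0)+O(h),
\]
and the error vanishes where $\chi$ is locally constant. Take $h>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
All smooth metrics on $M$ are uniformly equivalent, so we may assume that
$\vol_g=\phi\wedge\psi$. In oriented orthonormal frames, $(\phi,\psi)$ then takes
values in a bounded subset of $\Sigma$. Let $\mc U$ be given by
Theorem~\ref{hullthm}. By invariance it defines an open subset of
$\Lambda^3T^*M\oplus\Lambda^4T^*M$. A smooth closed section of this subset will be
called a {\em subsolution}. Thus $(\phi,\psi)$ is a subsolution. Choose $A$ such that
the metrics of all points of $K\cap\mc U$ are within a factor $A/2$ of the Euclidean
one.

{\em Claim.} Let $Z$ be a subsolution, $O\subset M$ open and $\delta>0$. There are a
smooth $\gamma$, compactly supported in $O$ and with $|\gamma|<\delta$, and a compact
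$F\subset O$ with $\vol_g(F)\ge\vol_g(O)/4$, such that $Z+d\gamma$ is a subsolution
which near $F$ equals $(\Omega,\Theta(\Omega))$ for a flat torsion-free $\Omega$
satisfying \eqref{bound}.

To see this, take oriented normal coordinates $y$ at $x\in O$, and regard
$Z_x=Z(x)\in\mc U$ as a pair with constant coefficients. Apply
Lemma~\ref{realise} on the unit ball to a laminate from Theorem~\ref{hullthm}. We
obtain $\gamma_x$ such that $Z_x+d\gamma_x$ takes values in a compact subset of
$\mc U$, and is locally constant with values in $K$ near a compact set $F_x$ filling
more than half of the ball. Let $\chi$ be compactly supported in the ball and equal
to $1$ near $F_x$. The Poincar\'e lemma gives a smooth $\rho=O(|y|^2)$ with
$d\rho=Z_x-Z$. Put
\[
\gamma_{x,r}(y)=\chi(y/r)\rho(y)+r\gamma_x(y/r),
\]
where the substitution is made in the coefficients only. On the ball of radius $r$,
\[
Z+d\gamma_{x,r}=Z_x+(d\gamma_x)(y/r)+O(r),
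\]
and the error vanishes near $rF_x$. For all small $r$, therefore,
$Z+d\gamma_{x,r}$ is a subsolution of the required form near $rF_x$, and
$|\gamma_{x,r}|<\delta$. By Vitali's covering theorem, finitely many disjoint balls
of this kind fill more than half of $O$. Adding the corresponding $\gamma_{x,r}$
proves the claim.

Start with $Z_0=(\phi,\psi)$ and $O_0=M$. Given $Z_j$ and $O_j$, apply the claim with
$\delta=2^{-j-1}\ep$, and put $Z_{j+1}=Z_j+d\gamma_j$ and
$O_{j+1}=O_j\setminus F_j$. Enlarging $F_j$ slightly, we may assume that its boundary
has measure zero. Then $\vol_g(O_j)\to0$, and $Z_i=Z_{j+1}$ on $F_j$ for all $i>j$.
So the uniformly bounded sequence $Z_j$ converges almost everywhere to a pair
$(\Omega,\Theta(\Omega))$. The form $\Omega$ satisfies \eqref{bound}, and it is smooth
and flat on the union of the interiors of the $F_j$. The series $\sum\gamma_j$
converges uniformly to a pair $(\alpha,\beta)$ of norm less than $\ep$, and
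\[
(\Omega,\Theta(\Omega))=(\phi,\psi)+(d\alpha,d\beta)
\]
as distributions. In particular \eqref{TF} holds.
\end{proof}

\subsection{Prescribing the cohomology classes}

\begin{proof}[Proof of Theorem~\ref{main}]
By the Hodge decomposition, a closed form of class $L^2$ is the sum of a smooth
closed form and the differential of a $W^{1,2}$-form. Integration by parts gives
$\langle[\Omega]\cup[\Theta(\Omega)],[M]\rangle=7\mc H(\Omega)$, so the condition is
necessary.

For the converse we need smooth representatives $\phi\in a$ and $\psi\in b$ with
$\phi\wedge\psi>0$. The divisible $3$-forms on $\R^7$ depend on $6+15=21$
parameters, so they have codimension $14>7$. There is a finite-dimensional space of
exact forms whose values span every fibre of $\Lambda^3T^*M$. By Sard's theorem, $a$
thus has a nowhere divisible representative $\phi$. This means that
$\xi\mapsto\xi\wedge\phi$ is injective on $1$-forms. Dually,
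$\beta\mapsto\phi\wedge\beta$ maps $\Lambda^3T^*M$ onto $\Lambda^6T^*M$.

Let $\psi_0\in b$, and let $v$ be a positive volume form with total mass
$\langle a\cup b,[M]\rangle$. Write $v-\phi\wedge\psi_0=d\eta$ and solve
$\phi\wedge\beta=-\eta$. Then $\phi\wedge(\psi_0+d\beta)=v$, and
Theorem~\ref{dense} applies. The last assertion follows from Poincar\'e duality.
\end{proof}

\subsection{The case of $\Spin(7)$}

\begin{proof}[Proof of Theorem~\ref{spin}]
Necessity follows as before from $\Phi\wedge\Phi=14\vol_\Phi$.

For sufficiency we first find a smooth representative of $a$ with positive square.
Take any smooth $\Phi_0\in a$ and a positive volume form $v$ with
$v-\Phi_0^2=d\eta$. Write $\eta$ as a finite sum of forms $\eta_j$, each supported in
a chart and divisible by a coordinate differential $dx_j$. The divisible $4$-forms on
$\R^7$ have codimension $35-26=9>8$. Given a closed $\Phi$, we can thus arrange, by an
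arbitrarily small exact perturbation, that $\Phi|_{\ker dx_j}$ is nowhere divisible on
the support of $\eta_j$. By duality there is then a $2$-form $\alpha$, supported in
the chart, with $2\,dx_j\wedge\alpha\wedge\Phi=\eta_j$. For $\beta=dx_j\wedge\alpha$
we have $d\beta\wedge d\beta=0$, so that
\[
(\Phi+d\beta)^2=\Phi^2+d\eta_j .
\]
Starting from $\Phi_0$ and treating the $\eta_j$ in turn, we obtain $\Phi\in a$ with
$\Phi^2$ as close to $v$ as we wish.

Choose a metric $g$ with $2\vol_g=\Phi^2$. The map
$\iota(\phi,\psi)=e^0\wedge\phi+\psi$ is an isometry from $V$ onto
$\Lambda^4\R^{8*}$ with $\iota(Z)^2=2q(Z)\,e^{0\dots7}$. It takes wave segments to
wave segments, and $K$ to $\Spin(7)$-forms. In oriented orthonormal frames, $\Phi$
takes values in the image of a bounded subset of $\Sigma$. Let $\mc U$ be the
corresponding set from Theorem~\ref{hullthm}. Then $\SO(8)\cdot\iota(\mc U)$ is
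bounded, open and $\SO(8)$-invariant. Each of its points is the root of a laminate
with segments in this set and with weight greater than $1/2$ on
$\SO(8)\cdot\iota(K\cap\mc U)$. The latter consists of $\Spin(7)$-forms with
uniformly equivalent metrics. These are the only properties used in the proof of
Theorem~\ref{dense}, which now applies word for word.
\end{proof}

\section{Energy and regularity}

\subsection{The Dirichlet energy and the Hitchin functional}

\begin{proof}[Proof of Corollary~\ref{energy}]
Suppose that $b_3(M)=0$ and that $\Omega$ satisfies \eqref{bound}. The Hodge
decomposition for $g$ reads $\Omega=d\alpha+d^*\beta$, with
$\|\alpha\|_{W^{1,2}}\le C\|\Omega\|_{L^2}$ and
$\|d^*\beta\|_{L^2}\le C\|d\Omega\|_{W^{-1,2}}$. Pairing with $\Theta(\Omega)$ gives
\[
0<c\le7\mc H(\Omega)\le
C\big(\|d\Omega\|_{W^{-1,2}}+\|d\Theta(\Omega)\|_{W^{-1,2}}\big),
\]
with constants depending only on $g$ and $A$. Together with Theorem~\ref{main} this
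proves (i). It also proves the ``if'' part of (iii).

By \eqref{dvol}, a closed bounded $\Gt$-form is critical for $\mc H$ under smooth
exact variations if and only if it is torsion-free. For $a\ne0$ we can choose $b$
such that $\langle a\cup b,[M]\rangle/7$ is any given positive number. This proves
(ii).

Finally, let $M$ be spin with $b_3(M)>0$. Let $\Omega$ be as in
Theorem~\ref{main}, and let $\Omega'$ be any smooth positive form. For large $A$, both
are sections of the bundle of positive forms with $A^{-1}g<g_\Omega<Ag$, whose fibre
is connected. Choose finitely many disjoint closed balls in the smooth locus of
$\Omega$ which cover $M$ up to measure $1/j$. Over each ball the two sections are
homotopic. So there is a smooth section $\Omega_j$ which equals $\Omega'$ outside the
balls, and equals $\Omega$ on slightly smaller balls covering $M$ up to measure $2/j$.
Then $\Omega_j\to\Omega$ and $\Theta(\Omega_j)\to\Theta(\Omega)$ in $L^2$, and (iii)
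follows.
\end{proof}

\subsection{H\"older continuous solutions}
The following is an instance of the harmonic coordinate argument of DeTurck and
Kazdan \cite{dk81}. We include it to show that the low regularity in
Theorem~\ref{main} is essential.

\begin{prp}\label{holder}
If $M$ carries a H\"older continuous torsion-free $\Gt$-form $\Omega$, then it carries
a smooth one.
\end{prp}
\begin{proof}
A metric of class $C^{0,\alpha}$ has harmonic coordinates of class $C^{1,\alpha}$
\cite{ta00}. In these coordinates, \eqref{TF} and the equations
$\partial_i(\sqrt{\det g_\Omega}\,g_\Omega^{ij})=0$ form a system
$\sum\partial_iF^i(\Omega)=0$ with smooth functions $F^i$.

The symbol of its linearisation is injective. Indeed, by \cite[Section~3]{wewi10}, a
form $\dot\Omega$ with $\xi\wedge\dot\Omega=0$ can be written as
$\xi\wedge(v\lrcorner\Omega)+\xi\wedge\beta$ with $\xi\wedge\beta\in\Lambda^3_{27}$.
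The corresponding variation of $\Theta$ is
\[
\dot\Theta=\xi\wedge(v\lrcorner\Theta(\Omega))-\star_\Omega(\xi\wedge\beta).
\]
So $\xi\wedge\dot\Theta=0$ forces $\xi\wedge\beta=0$. The coordinate condition then
becomes $|\xi|^2v=0$.

Freezing the coefficients at a point, we obtain the estimate
\[
\|w\|_{L^p}\le C\Big\|\sum\partial_i(DF^i\,w)\Big\|_{W^{-1,p}}+C\|w\|_{W^{-1,p}},
\qquad1<p<\infty,
\]
which persists under $L^\infty$-small changes of the coefficients. As $\Omega$ is
continuous, we can apply it to cut-off difference quotients of $\Omega$. This gives
$\Omega\in W^{1,p}_{\mathrm{loc}}$ for all $p<\infty$. Differentiating the system and
repeating the argument shows that $\Omega$ is smooth. The harmonic charts thus form a
smooth atlas which is $C^1$-compatible with the given one, and the two smooth
manifolds are diffeomorphic.
\end{proof}

\begin{ex}
The manifold $S^3\times S^4$ is not flat and has $p_1=0$. It therefore has no H\"older
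continuous torsion-free $\Gt$-form, although it has a bounded one. The same holds for
the non-spin manifold $S^3\times\C P^2$, and for every closed oriented hyperbolic
$7$-manifold with $b_3>0$. On $T^7$ there is a bounded torsion-free $\Omega$ with
$[\Omega]=[dx^{123}]$ and $[\Theta(\Omega)]=[dx^{4567}]$. In dimension eight,
Theorem~\ref{spin} applies to $S^4\times S^4$, $\C P^4$ and $\mathbb{H}P^2$.
\end{ex}

\end{document}
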